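\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Teo}{\textsc{Theorem}}[section]
\newtheorem{Lema}[Teo]{\textsc{Lemma}}
\newtheorem{Corol}[Teo]{\textsc{Corollary}}
\newtheorem{Ques}[Teo]{\textsc{Question}}
\newtheorem{Cla}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{\textsc{Definition}}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\dom}{dom}

\title[Powers of countably pracompact groups in ZFC]{Powers of countably pracompact and selectively pseudocompact groups in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tomita and Trianon-Fraga asked which cardinals $\alpha$ can be the least exponent for which a power $G^\alpha$ of a topological group fails to be countably pracompact. Using many incomparable selective ultrafilters, they realized $\alpha=\omega$ and the infinite successor cardinals $\alpha\le(2^{\cc})^+$. We prove in ZFC that every cardinal $\alpha\geq1$ is realized. For $\alpha\le\omega$ the smaller powers can be made countably compact, and for finite $\alpha$ one can also arrange that $G^\alpha$ is not selectively pseudocompact. On the other hand, we prove that a product of topological groups is selectively pseudocompact as soon as its finite subproducts are. Hence the cardinals realized for selective pseudocompactness are exactly the positive integers.
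\end{abstract}

\maketitle

\section{Introduction}

Spaces are assumed to be Tychonoff and topological groups to be Hausdorff. A point is an \emph{accumulation point} of a sequence $(x_n)$ if each of its neighborhoods contains $x_n$ for infinitely many $n$. We are concerned with three properties. A space $X$ is
\begin{itemize}
\item \emph{countably compact} if every sequence in $X$ has an accumulation point;
\item \emph{countably pracompact} if it has a dense subset $D$ such that every sequence in $D$ has an accumulation point in $X$;
\item \emph{selectively pseudocompact} \cite{GO} if, given nonempty open sets $O_n$ ($n\in\omega$), one can select $x_n\in O_n$ so that $(x_n)$ has an accumulation point.
\end{itemize}
Each property implies the next, and the last one implies pseudocompactness.

Products of pseudocompact groups are pseudocompact \cite{CR}. For countable compactness, Comfort \cite[Question 477]{Comfort} asked whether each $\alpha\le2^{\cc}$ is the least exponent at which the property fails for some group. The bound comes from a theorem of Ginsburg and Saks \cite{GS}: if $X^{2^{\cc}}$ is countably compact, so are all powers of $X$. Tomita \cite{T05} gave a positive answer from $2^{\cc}$ selective ultrafilters and $2^{<2^{\cc}}=2^{\cc}$. In ZFC, Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} built a countably compact group without non-trivial convergent sequences. By an argument of van Douwen \cite{vD}, this yields two countably compact groups whose product is not countably compact. Further ZFC results on countably compact groups and their small powers appear in \cite{T19,TT22,RST,TR}.

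Tomita and Trianon-Fraga posed Comfort's question for the two weaker properties.\footnote{Numbered references to \cite{TT22,TT23} follow the arXiv versions.}

\begin{Ques}[{\cite[Question 1.11]{TT23}}]\label{qpra}
Which cardinals $\alpha$ admit a topological group $G$ with $G^\gamma$ countably pracompact for every $\gamma<\alpha$ and $G^\alpha$ not countably pracompact?
\end{Ques}

\begin{Ques}[{\cite[Question 1.10]{TT23}}]\label{qsel}
Which cardinals $\alpha\le\omega$ admit a topological group $G$ with $G^\gamma$ selectively pseudocompact for every $\gamma<\alpha$ and $G^\alpha$ not selectively pseudocompact?
\end{Ques}

For $\alpha\ge2$, the earlier answers known to us all need additional axioms. Under CH, Garc\'ia-Ferreira and Tomita \cite{GT18} found, for each positive integer $k$, a group $G$ with $G^k$ countably compact and $G^{k+1}$ not selectively pseudocompact. Under Martin's Axiom, Bardyla, Ravsky and Zdomskyy \cite{BRZ} found a countably compact group whose square is not countably pracompact. The strongest results are in \cite{TT23}. There, $\cc$ incomparable selective ultrafilters give the finite cases of both questions and the case $\alpha=\omega$ of Question~\ref{qpra}, and $2^{\cc}$ of them give the cases $\alpha=\kappa^+$, $\omega\le\kappa\le2^{\cc}$, of Question~\ref{qpra}. This left open, even consistently, Question~\ref{qpra} for uncountable limit cardinals and for $\alpha>(2^{\cc})^+$, and Question~\ref{qsel} for $\alpha=\omega$.

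We answer both questions completely, in ZFC:
\begin{itemize}
\item every cardinal $\alpha\ge1$ admits a group as in Question~\ref{qpra} (Theorem~\ref{main});
\item for $2\le\alpha\le\omega$ the powers below $\alpha$ can be made countably compact, and if $\alpha$ is finite then $G^\alpha$ can be made not selectively pseudocompact (Theorem~\ref{small});
\item a product of groups is selectively pseudocompact whenever its finite subproducts are (Theorem~\ref{product}), so $\alpha=\omega$ is impossible in Question~\ref{qsel}.
\end{itemize}

The outline of Theorem~\ref{main} comes from \cite{TT23}. The group is a direct sum of dense pieces, the witnesses for the small powers are diagonal sets, and each coordinate of a witness can meet only finitely many pieces. That construction spends a new ultrafilter on each sequence, so it cannot handle more than $2^{\cc}$ sequences. We instead give limits only to sequences of basis elements, and we ask for incompatibility only somewhere inside each large family of pairs (Lemma~\ref{rigid}). Two weak $P$-points then suffice for all cardinals. Weak $P$-points were used for a related purpose in \cite{TT22}, and the use of suitably closed sets goes back to \cite{KTW}. Theorem~\ref{small} rests on the block ultrafilters of \cite{HMRS}, for which we prove an additional selection property (Lemma~\ref{selection}(b)). Its case $\alpha=\omega$ also adapts the subgroup technique of \cite{vD,T19}.

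Boolean groups are regarded as vector spaces over $2=\{0,1\}$. We write $+$ for the symmetric difference in $[E]^{<\omega}$, and we identify a function $E\to2$ with the homomorphism $[E]^{<\omega}\to2$ that it induces. \emph{Independent} means linearly independent and refers to indexed families, so repetitions are excluded; unions of families are disjoint unions. Coordinates are written as superscripts. A sequence $(y_n)$ in $V^k$ is \emph{independent} if the family $(y_n^j:n\in\omega,\ j<k)$ is.

\section{Auxiliary results}

We begin with three known facts. The first is the Steinitz exchange lemma in the quotient by the span of $C$.

\begin{Lema}[{\cite[Lemma 2.1]{TT22}}]\label{exchange}
Let $A,B,C$ be families in a Boolean group such that $A$ is finite and both $A\cup C$ and $B\cup C$ are independent. Then $A\cup B\cup C$ becomes independent after at most $|A|$ members of $B$ are deleted.
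\end{Lema}

\begin{Lema}[{\cite[Lemma 2.3]{TT23}}]\label{reduce}
Let $V$ be an infinite Boolean group. Every sequence in $V^k$, $0<k<\omega$, has a subsequence of the form $(My_n+d)_{n\in\omega}$, where $(y_n)$ is an independent sequence in $V^t$ for some $0\le t\le k$, $M$ is a $k\times t$ matrix over $2$, and $d\in V^k$.
\end{Lema}

Hence, if $V$ is a topological group and all independent sequences in $V^t$, $0<t\le k$, have accumulation points, then $V^k$ is countably compact.

\begin{Lema}[cf.\ \cite{GT15}]\label{open}
Let $G$ be an infinite Boolean topological group whose points are separated by continuous homomorphisms into $2$. There are nonempty open sets $O_n^j$ ($n,j\in\omega$) such that every family of points $y_n^j\in O_n^j$ is independent.
\end{Lema}
\begin{proof}
Take an independent sequence $(\chi_i)$ of continuous homomorphisms into $2$. The open sets $O_i=\{x:\chi_i(x)=1\text{ and }\chi_l(x)=0\text{ for }l<i\}$ are nonempty. If $x_i\in O_i$ and $F$ is a nonempty finite set, then $\chi_{\min F}(\sum_{i\in F}x_i)=1$. Now reindex.
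\end{proof}

The next two lemmas are for Section~3. For an ultrafilter $u$ and a function $f$ defined on a member of $u$, let $f_*(u)=\{A:f^{-1}[A]\in u\}$. If $f$ is injective, $u$ and $f_*(u)$ are \emph{isomorphic}. A \emph{weak $P$-point} of $\omega^*=\beta\omega\setminus\omega$ is a point that lies in the closure of no countable set of other points of $\omega^*$. This property is invariant under isomorphism, and we use the same name for any ultrafilter, on any set, that is isomorphic to such a point. Kunen \cite{Kunen} proved in ZFC that $\omega^*$ has $2^{\cc}$ weak $P$-points. An isomorphism class has at most $\cc$ members in $\omega^*$, so there are $2^{\cc}$ pairwise non-isomorphic ones.

\begin{Lema}\label{disjoint}
If $\Q$ is a countable set of weak $P$-points on the same set, there are pairwise disjoint sets $U_q\in q$ ($q\in\Q$).
\end{Lema}
\begin{proof}
Some countable set belongs to all members of $\Q$, so we may assume $\Q\subset\omega^*$. Enumerate $\Q$ without repetitions as $q_0,q_1,\dots$, and choose $V_n\in q_n$ belonging to no other member of $\Q$. Put $U_{q_n}=V_n\setminus\bigcup_{m<n}V_m$.
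\end{proof}

\begin{Lema}\label{rigid}
Let $\mu$ and $\lambda$ be infinite cardinals such that either
\begin{enumerate}[\upshape(A)]
\item $\mu=\omega$ and $\lambda\in\{\cc,2^{\cc}\}$, or
\item $\lambda=2^\mu=\mu^\omega>\cc$.
\end{enumerate}
Then there is a set $P$ of at most $\lambda$ weak $P$-points on $\lambda$ such that:
\begin{enumerate}[\upshape(i)]
\item each countably infinite subset of $\lambda$ belongs to a member of $P$;
\item if $a,b:\mu\to\lambda$ are injective and have disjoint ranges, there is a countably infinite $N\subset\mu$ such that no ultrafilter $v$ on $N$ has both $a_*(v)\in P$ and $b_*(v)\in P$.
\end{enumerate}
\end{Lema}
\begin{proof}
In case (A), $\lambda$ has $\lambda\le2^{\cc}$ countably infinite subsets. Choose a weak $P$-point containing each of them, so that the chosen ultrafilters are pairwise non-isomorphic. Then (ii) holds with $N=\omega$, because $a_*(v)$ and $b_*(v)$ are distinct and isomorphic.

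In case (B), $\lambda^\mu=\lambda$, so we can list the pairs in (ii) as $(a_\tau,b_\tau)$, $\tau<\lambda$. The branches of the tree $\mu^{<\omega}$ provide an almost disjoint family $\mathcal N$ of $\lambda$ countably infinite subsets of $\mu$. A countable set has infinite intersection with at most $\cc$ members of $\mathcal N$, since these intersections are distinct. As $|\tau|\cdot\cc<\lambda$ for $\tau<\lambda$, we can choose $N_\tau\in\mathcal N$ recursively so that
\[
A_\tau=a_\tau[N_\tau]\quad\text{and}\quad B_\tau=b_\tau[N_\tau]
\]
have finite intersection with $A_\rho\cup B_\rho$ for all $\rho<\tau$. Then $A_\rho\cap B_\tau$ is finite for all $\rho,\tau<\lambda$.

Fix non-isomorphic weak $P$-points $p_0,p_1\in\omega^*$. Let $P$ consist of the ultrafilters on $\lambda$ that either are isomorphic to $p_0$ and contain some $A_\tau$, or are isomorphic to $p_1$ and contain no $A_\tau$. Then $|P|\le\lambda^\omega=\lambda$.

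Let $S\subset\lambda$ be countably infinite. If some $S\cap A_\tau$ is infinite, a copy of $p_0$ on that set belongs to $P$. Otherwise any copy of $p_1$ on $S$ belongs to $P$. This proves (i). A member of $P$ containing $A_\tau$ is isomorphic to $p_0$. A member containing $B_\tau$ contains no $A_\rho$, so it is isomorphic to $p_1$. Hence $N_\tau$ witnesses (ii) for $(a_\tau,b_\tau)$.
\end{proof}

The last two lemmas are for Section~4. The first uses the familiar derivation of basis exchange properties from the Laplace expansion.

\begin{Lema}\label{color}
In a Boolean group, let $(g^j(m):m\in I,\ j<k')$ be independent, where $I$ is finite and $k'\le k<\omega$. Let $Y_0,\dots,Y_k$ be finite families whose union is independent. Then there is $c:I\to k+1$ such that
\[
Y_t\cup(g^j(m):c(m)=t,\ j<k')
\]
is independent for each $t\le k$.
\end{Lema}
\begin{proof}
Extend the family of the $g^j(m)$ to a basis of the span of all the vectors involved. Write the members of $Y_0\cup\dots\cup Y_k$ in this basis as the rows of a matrix. Some maximal minor is nonzero, so its Laplace expansion along the row blocks $Y_0,\dots,Y_k$ has a nonzero term. Thus there are pairwise disjoint sets $C_0,\dots,C_k$ of basis vectors such that each minor with rows $Y_t$ and columns $C_t$ is nonzero. In particular, $Y_t$ is independent modulo the span of the basis vectors outside $C_t$. For $m\in I$, the at most $k$ vectors $g^j(m)$ miss one of the $k+1$ sets $C_t$. Let $c(m)$ be such a $t$.
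\end{proof}

Following \cite{HMRS}, with larger constants, partition $\omega$ into finite sets $I_n$ such that
\[
|I_n|>nd_n,\qquad\text{where}\quad d_n=2n\sum_{l<n}|I_l|.
\]
Fix an almost disjoint family $\{A_\xi:\xi\le\cc\}$ of infinite subsets of $\omega$. For fixed $\xi$, consider the sets
\[
\bigcup_{n\in A'}J_n,\qquad\text{with $A'$ cofinite in $A_\xi$, $J_n\subset I_n$ and $|I_n\setminus J_n|\le d_n$.}
\]
Any finitely many of them have infinite intersection, since $|I_n|>nd_n$. Let $p_\xi\in\omega^*$ contain them all. For width one, part (a) of the next lemma is due to \cite{HMRS}.

\begin{Lema}\label{selection}
Let $V$ be a Boolean group and $D\subset\cc+1$ a countable set. For $\xi\in D$, let $(g_\xi(m))_{m\in\omega}$ be an independent sequence in $V^{k_\xi}$, where $0<k_\xi<\omega$.
\begin{enumerate}[\upshape(a)]
\item There are $U_\xi\in p_\xi$ such that $\mathcal R=(g_\xi^j(m):\xi\in D,\ m\in U_\xi,\ j<k_\xi)$ is independent.
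\item Suppose that $k_\xi\le k<\omega$ for all $\xi\in D$, and let $(y_i)_{i\in\omega}$ be an independent sequence in $V^{k+1}$. Then the sets $U_\xi\in p_\xi$ and a function $t:\omega\to k+1$ can be chosen so that $\mathcal R\cup(y_i^{t(i)}:i\in\omega)$ is independent.
\end{enumerate}
\end{Lema}
\begin{proof}
Choose pairwise disjoint cofinite subsets $A'_\xi\subset A_\xi$ ($\xi\in D$) with $\min A'_\xi\ge k_\xi$, and let $A$ be their union. Below, $n$ and $l$ range over $A$. For $n\in A'_\xi$ and $J\subset I_n$, write $g[J]=(g_\xi^j(m):m\in J,\ j<k_\xi)$. This family has at most $n|J|$ members.

(a) By Lemma~\ref{exchange}, choose $J_n\subset I_n$ recursively so that $|I_n\setminus J_n|\le d_n$ and $\bigcup_{l\le n}g[J_l]$ is independent. Put $U_\xi=\bigcup_{n\in A'_\xi}J_n$.

(b) For $N\subset\omega$ and $s\le k$, write $Y_s(N)=(y_i^s:i\in N)$ and $Y(N)=\bigcup_{s\le k}Y_s(N)$. By Lemma~\ref{exchange}, choose recursively pairwise disjoint sets $N_n\subset\omega$ with $|N_n|\le n|I_n|$ such that
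\[
g[I_n]\cup Y(M_n)\ \text{ is independent},\qquad\text{where } M_n=\omega\setminus\bigcup_{l\le n}N_l.
\]
Both $g[I_n]$ and $Y(N_n)$ are independent modulo the span of $Y(M_n)$. Applying Lemma~\ref{color} in that quotient, for each $n$, we get $c:\bigcup_nI_n\to k+1$ such that
\begin{equation}\label{eqcolor}
g[I_n\cap c^{-1}(s)]\cup Y_s(N_n)\cup Y(M_n)\ \text{ is independent for all $n\in A$ and $s\le k$.}
\end{equation}
For $\xi\in D$ pick $s_\xi$ with $c^{-1}(s_\xi)\in p_\xi$, and put $s(n)=s_\xi$ for $n\in A'_\xi$.

Next we choose $J_n\subset I_n$ recursively, with $|I_n\setminus J_n|\le d_n$, so that $F_n\cup Y(M_n)$ is independent, where
\[
F_n=\bigcup_{l\le n}\Big(Y_{s(l)}(N_l)\cup g[J_l\cap c^{-1}(s(l))]\Big).
\]
At step $n$, let $F=\bigcup_{l<n}F_l$ be the family already chosen and let $C=Y_{s(n)}(N_n)\cup Y(M_n)$. Then $|F|\le d_n$, and $F\cup C$ is independent by the induction hypothesis. By \eqref{eqcolor}, $g[I_n\cap c^{-1}(s(n))]\cup C$ is independent. So Lemma~\ref{exchange} gives $J_n$.

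Finally, put $U_\xi=c^{-1}(s_\xi)\cap\bigcup_{n\in A'_\xi}J_n\in p_\xi$. Let $t(i)=s(n)$ if $i\in N_n$, and $t(i)=0$ if $i$ lies in no $N_n$. If $D$ is nonempty, each finite subfamily of $\mathcal R\cup(y_i^{t(i)}:i\in\omega)$ is contained in some $F_n\cup Y(M_n)$, and so is independent. If $D$ is empty there is nothing to prove.
\end{proof}

\section{A ZFC solution to the Comfort-like question for countably pracompact groups}

\begin{Teo}\label{main}
For every cardinal $\alpha\ge1$ there is a Boolean topological group $G$ such that $G^\gamma$ has a dense countably compact subspace for every cardinal $\gamma<\alpha$, and $G^\alpha$ is not countably pracompact. One can take $|G|\le\cc$ if $\alpha\le\cc^+$, and $|G|\le2^{\cc}$ if $\alpha\le(2^{\cc})^+$.
\end{Teo}
\begin{proof}
For $\alpha=1$, a countably infinite discrete Boolean group works, so let $\alpha\ge2$. Fix $\mu,\lambda$ as in Lemma~\ref{rigid} with $\alpha\le\lambda^+$, using case (A) with the least possible $\lambda$ when it is available. Such cardinals always exist, because every strong limit cardinal $\mu>\alpha+\cc$ of countable cofinality satisfies $2^\mu=\mu^\omega$. In both cases $\lambda^\mu=\lambda$, so $\operatorname{cf}\lambda>\mu$. Let $P$ be given by the lemma.

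Let $\Gamma$ be the set of cardinals $\gamma$ with $0<\gamma<\alpha$. Partition $\lambda$ into sets $X_\gamma$ ($\gamma\in\Gamma$) of size $\lambda$, and discard from $P$ the ultrafilters that contain no $X_\gamma$. For each $u\in P$ with $X_\gamma\in u$, fix a countable $S_u\in u$ with $S_u\subset X_\gamma$, and a point $\ell(u)\in X_\gamma$ above all elements of $S_u$. Since $|P|\le\lambda$ and $\operatorname{cf}\lambda>\omega$, we can make $\ell$ injective and leave $\lambda$ points of each $X_\gamma$ outside its range.

The group will be $[B]^{<\omega}$, where
\[
B=\bigcup_{\gamma\in\Gamma}X_\gamma\times\gamma .
\]
It has size $\lambda$. Let $\pi:B\to\lambda$ be the first projection. For $i<\gamma$, we call $X_\gamma\times\{i\}$ the \emph{layer} $(\gamma,i)$. Given $u\in P$ with $X_\gamma\in u$ and $i<\gamma$, let $q$ be the image of $u$ under $x\mapsto(x,i)$, and put $S_q=S_u\times\{i\}$ and $\ell(q)=(\ell(u),i)$. Let $\Q$ be the set of all these ultrafilters on $B$. They are weak $P$-points, $\ell$ is injective on $\Q$, and $\pi_*(q)\in P$ for each $q\in\Q$. Points of $\lambda$ or of $B$ outside the range of $\ell$ are called \emph{free}.

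\begin{Def}
For $E\subset B$, let $\Q_E=\{q\in\Q:\ell(q)\in E\}$. The set $E$ is \emph{suitably closed} if $S_q\subset E$ for all $q\in\Q_E$. In that case, $\varphi:E\to2$ is \emph{admissible} if
\[
\{e\in S_q:\varphi(e)=\varphi(\ell(q))\}\in q\qquad\text{for all }q\in\Q_E.
\]
\end{Def}

Every $E\subset B$ is contained in a suitably closed set of size at most $|E|+\omega$. An admissible function on a suitably closed set $E$ extends to an admissible function on $B$, with arbitrarily prescribed values at the free points outside $E$. Indeed, the remaining values are defined as ultrafilter limits, by recursion on the first coordinate.

List as $(\varphi_\nu:E_\nu\to2)_{\nu<\lambda}$ all admissible functions on suitably closed sets of size at most $\mu$. There are $\lambda$ pairs $(\gamma,g)$ in which $\gamma\in\Gamma$ and $g$ maps a finite subset of $\lambda\times\gamma$ into $2$. By a recursion of length $\lambda$, assign to these pairs distinct free points $x(\gamma,g)\in X_\gamma$ such that $x(\gamma,g)\notin\pi[E_\nu]$ whenever $(\nu,i)\in\dom g$. Now extend each $\varphi_\nu$ to an admissible $\sigma_\nu:B\to2$ in such a way that
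\begin{equation}\label{eqdense}
\sigma_\nu\big(x(\gamma,g),i\big)=g(\nu,i)\qquad\text{for all $(\gamma,g)$ and all }(\nu,i)\in\dom g.
\end{equation}
Let $G$ be $[B]^{<\omega}$ with the weakest topology that makes all the homomorphisms $\sigma_\nu$ continuous.

\begin{Cla}\label{interp}
Let $E$ be a countable suitably closed set and $(y_n)$ a finite or infinite sequence in $[E]^{<\omega}$. Suppose that $t_n\in y_n\setminus\bigcup_{m<n}y_m$ for each $n$, and that the set $T$ of all $t_n$ belongs to no member of $\Q_E$. Then there is $\nu$ such that $\sigma_\nu(y_n)=1$ for all $n$.
\end{Cla}
\begin{claimproof}
By Lemma~\ref{disjoint}, choose pairwise disjoint $U_q\in q$ ($q\in\Q_E$) with $U_q\subset S_q\setminus T$. Enumerate $E$ without repetitions, in order type at most $\omega$, so that each $t_n$ comes after all other points of $y_n$. To do this, at stage $n$ list the points of $y_n\setminus\{t_n\}$ not yet listed, then $t_n$, and then one more point of $E\setminus T$, taking care to exhaust $E\setminus T$.

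Define $\varphi(e)$ by recursion along this enumeration:
\begin{itemize}
\item if $e=t_n$, choose $\varphi(e)$ so that $\varphi(y_n)=1$;
\item if $e\in U_q$ and $\ell(q)$ precedes $e$, put $\varphi(e)=\varphi(\ell(q))$;
\item otherwise put $\varphi(e)=0$.
\end{itemize}
These rules do not conflict, because $T$ and the sets $U_q$ are pairwise disjoint. Each $\ell(q)$ has finitely many predecessors, so $\varphi$ takes the value $\varphi(\ell(q))$ at all but finitely many points of $U_q$. Thus $\varphi$ is admissible, and it equals some $\varphi_\nu$.
\end{claimproof}

Applied to a single nonzero element, Claim~\ref{interp} shows that $G$ is Hausdorff.

\begin{Cla}
For each $\gamma\in\Gamma$, the group $G^\gamma$ has a dense countably compact subspace.
\end{Cla}
\begin{claimproof}
For $x\in X_\gamma$ let $d_x=(\{(x,i)\})_{i<\gamma}\in G^\gamma$, and let $D_\gamma=\{d_x:x\in X_\gamma\}$. The sets
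\[
\{z\in G^\gamma:\sigma_\nu(z^i)=g(\nu,i)\text{ for all }(\nu,i)\in\dom g\}
\]
form a base of $G^\gamma$. By \eqref{eqdense}, such a set contains $d_{x(\gamma,g)}$, so $D_\gamma$ is dense. If $S\subset X_\gamma$ is countably infinite, choose $u\in P$ with $S\in u$. Every $\sigma_\nu$ is admissible, so $d_{\ell(u)}$ is the $u$-limit of $(d_x)_{x\in S}$. Hence $D_\gamma$ is countably compact.
\end{claimproof}

The following criterion will be used twice.

\begin{Cla}\label{criterion}
Let $(z_n)_{n\in\omega}$ be a sequence in $G^\alpha$, let $J\subset\alpha$ be finite, and put $s_n=\bigcup_{j\in J}z_n^j$. Suppose that for every countable $\Q'\subset\Q$ there are points $t_n\in s_n\setminus\bigcup_{m<n}s_m$ such that $\{t_n:n\in\omega\}$ belongs to no member of $\Q'$. Then $(z_n)$ has no accumulation point.
\end{Cla}
\begin{claimproof}
Let $w\in G^\alpha$. Take a countable suitably closed set $E$ containing all $s_n$ and all $w^j$, $j\in J$. Choose the points $t_n$ for $\Q'=\Q_E$, and $j_n\in J$ with $t_n\in z_n^{j_n}$. The $t_n$ are distinct, so $t_n\notin\bigcup_{j\in J}w^j$ for all $n$ from some $n_0$ on. Claim~\ref{interp} applies to $y_n=z_n^{j_n}+w^{j_n}$, $n\ge n_0$. It gives $\nu$ such that no $z_n$ with $n\ge n_0$ lies in the neighborhood
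\[
\{z:\sigma_\nu(z^j)=\sigma_\nu(w^j)\text{ for all }j\in J\}
\]
of $w$.
\end{claimproof}

\begin{Cla}
$G^\alpha$ is not countably pracompact.
\end{Cla}
\begin{claimproof}
Suppose that $Z\subset G^\alpha$ is dense and that every sequence in $Z$ has an accumulation point.

For $j<\alpha$, let $F_j$ be the set of pairs $(\gamma,i)$ such that $z^j$ meets the layer $(\gamma,i)$ for some $z\in Z$. We first show that \emph{$F_j$ is finite}. Otherwise, choose $z_n\in Z$ and $t_n\in z_n^j$ so that the layer of $t_n$ misses $\bigcup_{m<n}z_m^j$. Then $\{t_n:n\in\omega\}$ has at most one point in each layer, so it belongs to no member of $\Q$. This contradicts Claim~\ref{criterion} with $J=\{j\}$.

Next we choose a finite set $J$ of coordinates. If $\alpha$ is finite, let $J=\alpha$. If $\alpha$ is infinite, let $\Gamma_0$ be the finite set of those $\gamma$ that occur as first entries in $F_0$, and let
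\[
L=\{(\gamma,i):\gamma\in\Gamma_0,\ i<\gamma\}.
\]
The set $L$ has fewer than $\alpha$ finite subsets. So there is a finite set $F$ such that $F_j\cap L=F$ for infinitely many $j$. Let $J'$ consist of $|F|+1$ such coordinates, and put $J=J'\cup\{0\}$.

We now choose $z_\xi\in Z$, $\xi<\mu^+$, so that
\begin{equation}\label{eqind}
(z_\xi^j:\xi<\mu^+,\ j\in J)\ \text{ is independent.}
\end{equation}
At step $\xi$, take a suitably closed set $E$ of size at most $\mu$ that contains $z_\eta^j$ for all $\eta<\xi$ and $j\in J$. Take distinct free points $e_j\in B\setminus E$ ($j\in J$). The set $E\cup\{e_j:j\in J\}$ is suitably closed, and the indicator function of $\{e_j\}$ on it is admissible, so it equals some $\varphi_{\nu_j}$. Choose $z_\xi\in Z$ in the nonempty open set
\[
\{z:\text{for all }j,j'\in J,\ \sigma_{\nu_j}(z^{j'})=1\text{ if and only if }j=j'\}.
\]
Each $\sigma_{\nu_j}$ vanishes on $[E]^{<\omega}$, so $(z_\xi^j)_{j\in J}$ is independent modulo $[E]^{<\omega}$. This gives \eqref{eqind}.

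Apply the $\Delta$-system lemma to the finite sets $\pi[\bigcup_{j\in J}z_\xi^j]$. After thinning out and reindexing, we may assume that they have the form $R\cup r_\xi$ ($\xi<\mu^+$), where the sets $r_\xi$ have the same size, are pairwise disjoint and miss $R$. Since the $F_j$ are finite, we may also assume that $c_j=z_\xi^j\cap\pi^{-1}[R]$ does not depend on $\xi$. By \eqref{eqind}, the sets $r_\xi$ are nonempty.

\smallskip
\textbf{Case 1:} $|r_\xi|\ge2$.

Pick distinct $a(\xi),b(\xi)\in r_\xi$ for $\xi<\mu$. Let $N$ be given by Lemma~\ref{rigid}(ii), and enumerate it without repetitions as $(\xi_n)_{n\in\omega}$. We apply Claim~\ref{criterion} to $(z_{\xi_n})$. In $s_n=\bigcup_{j\in J}z_{\xi_n}^j$, pick points $a'(n)$ and $b'(n)$ whose projections are $a(\xi_n)$ and $b(\xi_n)$. They belong to no $s_m$ with $m\ne n$.

Given a countable $\Q'\subset\Q$, let
\[
\mathcal A=\{v\in\omega^*:a'_*(v)\in\Q'\},\qquad\mathcal B=\{v\in\omega^*:b'_*(v)\in\Q'\}.
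\]
As $a'$ and $b'$ are injective, these are countable sets of weak $P$-points. They are disjoint by the choice of $N$, because $\pi_*$ maps $\Q$ into $P$. By Lemma~\ref{disjoint}, some $M\subset\omega$ belongs to every member of $\mathcal A$ and to no member of $\mathcal B$. Put $t_n=b'(n)$ for $n\in M$, and $t_n=a'(n)$ for $n\notin M$. No member of $\Q'$ contains $b'[M]$ or $a'[\omega\setminus M]$, so none contains their union $\{t_n:n\in\omega\}$. Hence $(z_{\xi_n})$ has no accumulation point, a contradiction.

\smallskip
\textbf{Case 2:} $r_\xi=\{x_\xi\}$.

Let $x_\xi\in X_{\gamma_\xi}$. Then $z_\xi^j=c_j+(\{x_\xi\}\times A_{\xi,j})$, where $A_{\xi,j}\subset\gamma_\xi$ and $\{\gamma_\xi\}\times A_{\xi,j}\subset F_j$. There are only finitely many possibilities for $\gamma_\xi$ and for the sets $A_{\xi,j}$. So two distinct indices $\xi,\eta$ give the same $\gamma$ and the same sets $A_j$ ($j\in J$). By \eqref{eqind}, the vectors
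\[
z_\xi^j+z_\eta^j=\{x_\xi,x_\eta\}\times A_j\qquad(j\in J)
\]
are independent. Therefore $(A_j)_{j\in J}$ is independent in $[\gamma]^{<\omega}$.

If $\alpha$ is finite, this is impossible because $|J|=\alpha>\gamma$. If $\alpha$ is infinite, then $A_0\ne\emptyset$ gives $\gamma\in\Gamma_0$. So $\{\gamma\}\times A_j\subset F_j\cap L=F$ for every $j\in J'$. We have found $|F|+1$ independent subsets of $F$, again a contradiction.
\end{claimproof}
This completes the proof of the theorem.
\end{proof}

\section{ZFC examples with countably compact finite powers}

\begin{Teo}\label{small}
Let $2\le\alpha\le\omega$. There is a Boolean topological group $G$ of size $\cc$, without non-trivial convergent sequences, such that $G^n$ is countably compact for every $n<\alpha$ and $G^\alpha$ is not countably pracompact. If $\alpha$ is finite, $G^\alpha$ is not even selectively pseudocompact.
\end{Teo}
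\begin{proof}
We first construct a group $H$ by the method of \cite{HMRS}. Let $V=[\cc]^{<\omega}$. List as $(f_\xi)_{\xi<\cc}$ all independent sequences in the powers $V^k$, $0<k<\alpha$, repeating each of them $\cc$ times. Let $f_\xi$ take values in $V^{k_\xi}$. As $\operatorname{cf}\cc>\omega$, we can choose pairwise distinct ordinals $x_\xi^j<\cc$ ($\xi<\cc$, $j<k_\xi$) such that $x_\xi^j$ is above all ordinals occurring in $f_\xi$. Put
\[
g_\xi^j(m)=f_\xi^j(m)+\{x_\xi^j\}.
\]
Each $g_\xi$ is again an independent sequence.

\begin{Def}
For $E\subset\cc$, let $D(E)=\{\xi:x_\xi^j\in E\text{ for some }j<k_\xi\}$. In this section, $E$ is \emph{suitably closed} if $g_\xi^j(m)\subset E$ for all $\xi\in D(E)$, $j<k_\xi$ and $m\in\omega$. In that case, $\varphi:E\to2$ is \emph{admissible} if
\[
\{m:\varphi(g_\xi^j(m))=0\}\in p_\xi\qquad\text{for all $\xi\in D(E)$ and $j<k_\xi$.}
\]
\end{Def}

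As before, every countable set is contained in a countable suitably closed set. Every admissible function extends, by recursion on the ordinals, to an admissible function on $\cc$. Let $H$ be $V$ with the topology induced by all admissible functions on $\cc$.

Let $E$ be countable and suitably closed, and let $\mathcal R$ be a family as in Lemma~\ref{selection} for $D=D(E)$. Any homomorphism $[E]^{<\omega}\to2$ that vanishes on $\mathcal R$ is admissible. Hence:
\begin{enumerate}
\item[$(*)$] if $Y$ is a family in $[E]^{<\omega}$ and $\mathcal R\cup Y$ is independent, then every function $Y\to2$ extends to a continuous homomorphism $H\to2$.
\end{enumerate}
For nonzero $v\in[E]^{<\omega}$, Lemmas~\ref{selection}(a) and~\ref{exchange} let us choose $\mathcal R$ so that $\mathcal R\cup\{v\}$ is independent. Thus $H$ is Hausdorff. By construction,
\begin{equation}\label{eqlim}
(\{x_\xi^j\})_{j<k_\xi}\ \text{ is the $p_\xi$-limit of $f_\xi$ in }H^{k_\xi}.
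\end{equation}
By Lemma~\ref{reduce}, $H^n$ is countably compact for every $n<\alpha$.

Call a sequence $(v_n)_{n\in N}$ in $H$, with $N\subset\omega$ infinite, \emph{separated} if its subsequences indexed by two disjoint subsets of $N$ never have a common accumulation point. This property is kept when $N$ is replaced by an infinite set almost contained in it.

\begin{Cla}\label{sep}
Every independent sequence in $H$ has a separated subsequence.
\end{Cla}
\begin{claimproof}
Let $(v_n)_{n\in\omega}$ be independent, and let $E$ be a countable suitably closed set containing all $v_n$. Apply Lemma~\ref{selection}(a) to $D(E)\cup\{\cc\}$, with $k_{\cc}=1$ and $g_{\cc}(n)=v_n$. By $(*)$, every function from $\{v_n:n\in U_{\cc}\}$ to $2$ extends continuously to $H$. So $(v_n)_{n\in U_{\cc}}$ is separated.
\end{claimproof}

Every injective sequence has an independent subsequence, so $H$ has no non-trivial convergent sequences. For finite $\alpha$ we take $G=H$, and the next claim finishes the proof.

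\begin{Cla}
If $\alpha=k+1$ is finite, then $H^{k+1}$ is not selectively pseudocompact.
\end{Cla}
\begin{claimproof}
By Lemma~\ref{open}, it suffices to show that no independent sequence $(y_i)$ in $H^{k+1}$ has an accumulation point. Let $w\in H^{k+1}$. By Lemma~\ref{exchange}, after discarding finitely many terms we may assume that the $y_i^j$ are independent modulo the span of $w^0,\dots,w^k$. Then $(y_i+w)_{i\in\omega}$ is independent. Take a countable suitably closed $E$ containing all $y_i^j$ and $w^j$. Lemma~\ref{selection}(b) and $(*)$ give $t:\omega\to k+1$ and a continuous homomorphism $\varphi:H\to2$ with
\[
\varphi(y_i^{t(i)}+w^{t(i)})=1\qquad\text{for all }i.
\]
So the neighborhood $\{z:\varphi(z^j)=\varphi(w^j)\text{ for all }j\le k\}$ of $w$ contains no $y_i$.
\end{claimproof}

Now let $\alpha=\omega$. The group $G$ will be a subgroup of $H$. Let $\mathcal Y$ be the set of sequences $(y_n)_{n\in\omega}$ in $H^\omega$ for which $(y_n^j:j\le n<\omega)$ is independent.

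\begin{Cla}\label{subgroup}
There is a subgroup $G$ of $H$, of size $\cc$, such that:
\begin{enumerate}[\upshape(i)]
\item for $0<k<\omega$, every independent sequence in $H^k$ has an accumulation point in $G^k$;
\item every member of $\mathcal Y$ has a subsequence with no accumulation point in $G^\omega$.
\end{enumerate}
\end{Cla}
\begin{claimproof}
The letter $a$ will range over the nonempty finite subsets of $\omega$. For $w\in H^\omega$, write $w^a=\sum_{j\in a}w^j$. List $\mathcal Y$ as $(y_\beta)_{\beta<\cc}$, where $y_\beta=(y_{\beta,n})_{n\in\omega}$. Each sequence $(y_{\beta,n}^a)_{n\ge\max a}$ is independent. By Claim~\ref{sep} and a diagonalization over $a$, there is an infinite $N_\beta\subset\omega$ such that $(y_{\beta,n}^a)_{n\in N_\beta}$ is separated for every $a$.

We construct increasing chains of subgroups $G_\beta$ and of subsets $Z_\beta$ of $H$ ($\beta\le\cc$), and infinite sets $M_\beta\subset N_\beta$ ($\beta<\cc$). Let $W_\beta$ denote the set of accumulation points of $(y_{\beta,n})_{n\in M_\beta}$ in $H^\omega$. For each $a$, the map $w\mapsto w^a$ is injective on $W_\beta$. Indeed, $w$ is the limit of $y_\beta$ along a free ultrafilter containing $M_\beta$, and by separation $w^a$ determines this ultrafilter. We require that:
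\begin{enumerate}[(1)]
\item $G_\beta\cap Z_\beta=\emptyset$ and $|G_\beta\cup Z_\beta|\le|\beta|+\omega$;
\item if $\delta<\beta$, $w\in W_\delta$ and some $w^a$ lies in $G_\beta$, then some coordinate of $w$ lies in $Z_\beta$.
\end{enumerate}
Start with $G_0=\{\emptyset\}$ and $Z_0=\emptyset$. At limit stages take unions, which preserves (1) and (2). Suppose that $G_\beta$ and $Z_\beta$ are given, with $\beta<\cc$.

Take an almost disjoint family of $\cc$ infinite subsets of $N_\beta$. By separation, for fixed $a$, a point of $G_\beta$ is an accumulation point of $(y^a_{\beta,n})_{n\in M}$ for at most one member $M$ of this family. Since $|G_\beta|<\cc$, we can choose $M_\beta$ in the family so that $w^a\notin G_\beta$ for all $w\in W_\beta$ and all $a$.

Next choose $\xi$ with $f_\xi=f_\beta$ such that no $x_\xi^j$ occurs in a member of $G_\beta\cup Z_\beta$. This is possible because $f_\beta$ is listed $\cc$ times. Let $G_{\beta+1}$ be generated by $G_\beta$ and the vectors $\{x_\xi^j\}$, $j<k_\xi$. Then $G_{\beta+1}\cap Z_\beta=\emptyset$, and $G_{\beta+1}/G_\beta$ is finite.

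Finally, consider the points $w\in\bigcup_{\delta\le\beta}W_\delta$ for which no $w^a$ lies in $G_\beta$ but some $w^a$ lies in $G_{\beta+1}$. By the injectivity noted above, there are at most $|\beta|+\omega$ of them. The coordinates of such a $w$ are independent modulo $G_\beta$, so one of them lies outside $G_{\beta+1}$. Form $Z_{\beta+1}$ by adding to $Z_\beta$ one such coordinate of each such $w$. Then (1) and (2) hold at $\beta+1$.

Put $G=G_{\cc}$. It has size $\cc$, and (i) follows from \eqref{eqlim}. If some $w\in W_\delta$ belonged to $G^\omega$, then by (2) one of its coordinates would lie in $G_{\cc}\cap Z_{\cc}$, contrary to (1). This proves (ii).
\end{claimproof}

By Claim~\ref{subgroup}(i) and Lemma~\ref{reduce}, all finite powers of $G$ are countably compact. Let $Z\subset G^\omega$ be dense, and let $O_n^j$ be the open subsets of $G$ given by Lemma~\ref{open}. Choose $y_n\in Z$ with $y_n^j\in O_n^j$ for all $j\le n$. Then $(y_n)\in\mathcal Y$, so some subsequence has no accumulation point in $G^\omega$. Hence $G^\omega$ is not countably pracompact.
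\end{proof}

\section{A ZFC solution to the Comfort-like question for selectively pseudocompact groups}

The groups in this section need not be Abelian. The reduction to countably many factors in the next proof is the argument of \cite[Lemma 1.9]{TT23}.

\begin{Teo}\label{product}
Let $(G_i)_{i\in I}$ be topological groups such that $\prod_{i\in F}G_i$ is selectively pseudocompact for every finite $F\subset I$. Then $G=\prod_{i\in I}G_i$ is selectively pseudocompact.
\end{Teo}
\begin{proof}
Let $O_n=\prod_iO_{n,i}$ ($n\in\omega$) be nonempty basic open sets. Together they restrict only countably many coordinates, and in the other coordinates we can always select the identity. So we may assume that $I=\omega$.

Each $G_i$ is pseudocompact, and hence is a dense subgroup of a compact group $K_i$ \cite{CR}. By the Peter--Weyl theorem, each neighborhood of the identity of $K_i$ contains a closed normal subgroup with metrizable quotient. Intersecting countably many such subgroups, we obtain a continuous homomorphism $\pi_i$ of $G_i$ onto a metrizable group $M_i$ such that every $O_{n,i}$ contains the preimage of a nonempty open subset of $M_i$. Being pseudocompact and metrizable, $M_i$ is compact.

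Let $\pi=\prod_i\pi_i$ map $G$ onto the compact metrizable group $M=\prod_iM_i$. Choose nonempty open sets $W_n\subset M$ with $\pi^{-1}[W_n]\subset O_n$. It suffices to make the selection along a subsequence. So, passing to a subsequence and shrinking the sets $W_n$, we may assume that there is $a\in M$ each of whose neighborhoods contains all but finitely many $W_n$. Fix $g\in G$ with $\pi(g)=a$.

Partition $\omega$ into infinite sets $N_k$, $k\ge1$. The projection of $G$ onto $\prod_{i<k}G_i$ is open, and this finite product is selectively pseudocompact. Hence we can select $x_n\in\pi^{-1}[W_n]$ for $n\in N_k$ so that $(x_n{\restriction}k)_{n\in N_k}$ has an accumulation point $b_k\in\prod_{i<k}G_i$. Since $\pi(x_n)\to a$, we have $\pi_i(b_k^i)=a^i=\pi_i(g^i)$ for $i<k$.

Let $h_k\in G$ have coordinates $g^i(b_k^i)^{-1}$ for $i<k$, and the identity elsewhere. Then $h_k\in\ker\pi$. So for $n\in N_k$, the point $x'_n=h_kx_n$ still lies in $\pi^{-1}[W_n]\subset O_n$. Moreover, $(x'_n{\restriction}k)_{n\in N_k}$ accumulates at $g{\restriction}k$. A basic neighborhood of $g$ depends only on the first $k$ coordinates for some $k\geq1$, so it contains $x'_n$ for infinitely many $n\in N_k$. Thus $g$ is an accumulation point of $(x'_n)_{n\in\omega}$.
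\end{proof}

\begin{Corol}\label{selanswer}
Let $\alpha\ge1$ be a cardinal. There is a topological group $G$ with $G^\gamma$ selectively pseudocompact for every $\gamma<\alpha$ and $G^\alpha$ not selectively pseudocompact if and only if $\alpha$ is finite.
\end{Corol}
\begin{proof}
Use an infinite discrete group for $\alpha=1$, Theorem~\ref{small} for $2\le\alpha<\omega$, and Theorem~\ref{product} for infinite $\alpha$.
\end{proof}

The next statement was proved in \cite{TT22} from a selective ultrafilter.

\begin{Corol}
In ZFC, there is a topological group that is not countably pracompact and all of whose powers are selectively pseudocompact.
\end{Corol}
\begin{proof}
Take $G^\omega$, where $G$ is given by Theorem~\ref{small} for $\alpha=\omega$, and apply Theorem~\ref{product}.
\end{proof}

\section{Some remarks and questions}

The results above settle all the questions in the last section of \cite{TT23}:
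\begin{itemize}
\item Questions 5.1 and 5.2 ask for groups whose finite powers are selectively pseudocompact, or countably compact, while the countable power is not selectively pseudocompact. By Theorem~\ref{product}, there are none.
\item Question 5.3 asks for a group with countably compact finite powers whose countable power is not countably pracompact. Theorem~\ref{small} provides one.
\item Questions 5.4 and 5.5 concern limit cardinals and cardinals above $(2^{\cc})^+$ in Question~\ref{qpra}. By Theorem~\ref{main}, all of them occur.
\item Question 5.6 asks for a cardinal $\kappa$ such that, for all groups $G$, countable pracompactness of $G^\kappa$ passes to all larger powers. Theorem~\ref{main} with $\alpha=\kappa^+$ shows that there is none.
\item Questions 5.7 and 5.8 ask for ZFC examples of countably compact groups whose squares are not selectively pseudocompact, or not countably pracompact. Theorem~\ref{small} with $\alpha=2$ gives both.
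\end{itemize}

For uncountable $\alpha$, we have not combined the conclusions of Theorems~\ref{main} and~\ref{small}. The group of Theorem~\ref{main} is then not countably compact: by Claim~\ref{criterion}, a sequence of singletons from distinct layers has no accumulation point. As observed in \cite{TT23}, no example for Question~\ref{qpra} can have a countably compact $\omega$-th power, since $\Sigma$-products would then make all its powers countably pracompact. This leaves the following.

\begin{Ques}
Is there in ZFC, for each uncountable cardinal $\alpha$, a group as in Question~\ref{qpra} that is countably compact, or even has all finite powers countably compact?
\end{Ques}

For $\alpha>(2^{\cc})^+$, our group has size $2^\mu$ for a strong limit cardinal $\mu>\alpha$, which is probably more than necessary.

\begin{Ques}
Is there in ZFC, for each infinite cardinal $\kappa$, a group $G$ of size at most $\kappa^\omega$ with $G^\kappa$ countably pracompact and $G^{\kappa^+}$ not countably pracompact?
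\end{Ques}

\end{document}
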